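# A Short Proof of the Higher Structure Identity Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Higher Structure Identity Principle of Ahrens, North, Shulman, and Tsementzis says that equivalences between univalent structures are the same as identifications. We give a short proof, for the same signatures and in the same two-level type theory. The key observation is that indiscernibilities are identifications between the values of a single function, and that on a pulled-back structure this function factors through the map along which one pulls back. This replaces the two-dimensional coherence argument of the original proof. The principle then follows by contracting one total space, with no intermediate notion of isomorphism of structures. A separate example shows that the splitness hypothesis cannot be dropped for general signatures.

## 1. Introduction

### 1.1. The Structure Identity Principle (SIP)

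In type theory, every construction $g$ respects identifications:

$$(x=y)\to\big(g(x)=g(y)\big).\tag{1}$$

Mathematicians reason in the same way about isomorphic groups and equivalent categories. An SIP justifies this practice by showing that the equivalences between structures of a given kind are their identifications.

For bare types, this is Voevodsky's univalence axiom. It was extended to set-level structures in [5] and [10, Section 9.8], and to univalent categories in [1, Theorem 6.17]. Tsementzis [9] treated structures of height 3 in Makkai's first-order logic with dependent sorts (FOLDS) [7].

### 1.2. The Higher SIP

Ahrens, North, Shulman, and Tsementzis [2] proved an SIP for signatures of every finite height. They define *indiscernibilities* $a\asymp b$ between elements of a structure, and call the structure *univalent* if these agree with identifications. Their result [2, Theorems 7.6 and 7.10] has one form for split-surjective equivalences and one for equivalences:

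$$(M=N)\xrightarrow{\ \sim\ }(M\twoheadrightarrow N)\qquad\text{if $M$ is univalent,}\tag{2}$$

$$(M=N)\xrightarrow{\ \sim\ }(M\simeq N)\qquad\text{if $M$ and $N$ are univalent.}\tag{3}$$

The work lies in (2), which they prove in three steps.

1. Identifications of structures are levelwise isomorphisms [2, Proposition 5.7]. This is an induction that compares pullback with transport along the univalence axiom.
2. Suitable morphisms reflect indiscernibilities [2, Lemma 7.5]. This is the technical core. It uses two diagrams that commute two-dimensionally, and a third that pastes identifications between identifications.
3. Split-surjective equivalences out of a univalent structure are levelwise isomorphisms. This is a second induction, which constructs mutually inverse maps.

Their later monograph also passes through levelwise equivalences [3, Section 1.6]. We know of no other route to the general theorem. Our detailed comparisons and numbering refer to the extended version of [2].

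### 1.3. A Shorter Route

Step 2 is only ever applied to an indiscernibility $fa\asymp fb$ that comes from an identification $fa=fb$. We show that this case follows from (1). An indiscernibility $a\asymp b$ amounts to an identification $d(a)=d(b)$, where $d(a)$ is what we call the *profile* of $a$, and $d$ factors through $f$ (Lemma 5.4).

Thus no indiscernibility in the codomain is needed for (2), and there is no two-dimensional diagram to check. Steps 1 and 3 then merge into a four-line calculation (Theorem 6.2).

**Remark 1.1.** The framework is that of [2]. So are the bottom-up induction, the idea of inverting a split surjection by proving it injective, and the passage from (2) to (3). Our description of indiscernibilities by profiles is a rereading of [2, Lemma 6.6]. Characterizing identity types by contracting a total space is standard [10, Section 5.8]; for this approach to SIPs see [6] and [8, Chapter 11]. What we add is the factorization argument, the resulting proof of (2), and the example in Section 7. No result of [2] or [3] is assumed.

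## 2. A First Look at Categories

The idea is already visible for a fully faithful functor $f:\mathcal C\to\mathcal D$. By the univalence axiom, we may suppose that $\mathcal C(x,y)$ *is* $\mathcal D(fx,fy)$, with the induced composition and identities.

What $\mathcal C$ records about an object $a$ consists of the types $\mathcal C(x,a)$, $\mathcal C(a,x)$, and $\mathcal C(a,a)$, together with the composition, identity, and equality relations on them. This is the profile of $a$. In our situation these types are

$$\mathcal D(fx,fa),\qquad \mathcal D(fa,fx),\qquad \mathcal D(fa,fa).$$

The object $a$ occurs here only through $fa$, and the same holds for the relations. So $fa=fb$ identifies the profiles of $a$ and $b$ by substitution. If $\mathcal C$ is univalent, it follows that $a=b$.

This argument never uses an axiom of category theory. Lemma 5.4 carries it out for an arbitrary signature.

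## 3. Background: Two-Level Type Theory

Our setting is the one used in [2]: the two-level type theory of [4] with its axioms (M2) and (T1)–(T3). The *fibrant* types form a homotopy type theory, with identifications $x=y$ and univalent universes $\mathcal U$, whose levels we suppress. The outer level has its own natural numbers $\mathbb N^s$ and a *strict equality* $x\stackrel{s}{=}y$, which satisfies uniqueness of identity proofs (UIP). We write $\equiv$ for judgmental equality.

The two levels share $\Pi$, $\Sigma$, and $\mathbf 1$, with their $\eta$-rules. In particular, (1) applies to every function between fibrant types, however it was defined. The terms *s-category* and *s-functor* mean that the usual laws hold up to strict equality.

A strict equality $u:x\stackrel{s}{=}y$ in a fibrant type yields an identification $\bar u:x=y$, compatibly with concatenation and with application of functions. We call such identifications **strict**. Writing $\mathsf{fib}_g(w):\equiv\sum_z(gz=w)$, we have:

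* **(S)** Two points $(z,\bar u)$ and $(z',\bar v)$ of $\mathsf{fib}_g(w)$ are equal whenever $z\stackrel{s}{=}z'$.

Indeed, by induction on the strict equality we may take $z'\equiv z$, and then $u\stackrel{s}{=}v$ by UIP.

An *equivalence* of types is a map with contractible fibers. We use four elementary facts.

* **(F1)** A map with a two-sided homotopy inverse is an equivalence [10, Theorems 4.2.3 and 4.2.6].
* **(F2)** The type $\sum_y(x=y)$ is contractible, as is any product of contractible types. A sum over a contractible type is equivalent to its summand at the center [10, Section 3.11].
* **(F3)** If $\sum_yR(y)$ is contractible, then *every* family of maps $(x=y)\to R(y)$, indexed by $y$, consists of equivalences [10, Theorem 4.7.7 and Lemma 3.11.8].
* **(F4)** In $\mathsf{fib}_g(w)$, the type $(z,q)=(z',q')$ is equivalent to $\sum_{p:z=z'}\big(\mathsf{ap}_g(p)\cdot q'=q\big)$ [10, Lemma 4.2.5].

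## 4. Signatures and Structures

We recall the definitions from [2]. For a fibrant type $I$ and families $A,B:I\to\mathcal U$, write $A\to B$ for $\prod_{K:I}(A(K)\to B(K))$. These maps make the families into an s-category $\mathcal U^I$. We omit the index $K$ when applying them.

**Definition 4.1 (Signature).** The s-category $\mathsf{Sig}(n)$ of signatures of height $n:\mathbb N^s$ is defined recursively, with $\mathsf{Sig}(0)$ terminal. An object $\mathcal L$ of $\mathsf{Sig}(n+1)$ has

1. a type $\mathcal L_\bot:\mathcal U$ of *bottom sorts*, and
2. an s-functor $\mathcal L':\mathcal U^{\mathcal L_\bot}\to\mathsf{Sig}(n)$, its *derivative*.

A morphism $\alpha:\mathcal L\to\mathcal M$ has

1. a function $\alpha_\bot:\mathcal L_\bot\to\mathcal M_\bot$, and
2. morphisms $\alpha'_B:\mathcal L'_{B\circ\alpha_\bot}\to\mathcal M'_B$, strictly natural in $B:\mathcal U^{\mathcal M_\bot}$.

Identities are componentwise. Composition is given by $(\beta\alpha)_\bot:\equiv\beta_\bot\circ\alpha_\bot$ and $(\beta\alpha)'_C:\equiv\beta'_C\circ\alpha'_{C\circ\beta_\bot}$.

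**Definition 4.2 (Structure, pullback).** We define a fibrant type $\mathsf{Str}(\mathcal L)$ and, for $\alpha:\mathcal L\to\mathcal M$, a function $\alpha^*:\mathsf{Str}(\mathcal M)\to\mathsf{Str}(\mathcal L)$. At height $0$ they are $\mathbf 1$ and the identity. At positive height,

$$\mathsf{Str}(\mathcal L):\equiv\sum_{A:\mathcal L_\bot\to\mathcal U}\mathsf{Str}(\mathcal L'_A),\qquad \alpha^*(B,Y):\equiv\big(B\circ\alpha_\bot,\ (\alpha'_B)^*Y\big).$$

Pullback is strictly functorial. On first components this holds judgmentally, and on second components it is the same statement one height lower.

**Notation 4.3.** For a fixed $\mathcal L$ of positive height, put $S(A):\equiv\mathsf{Str}(\mathcal L'_A)$. For $f:A\to B$, abbreviate $(\mathcal L'_f)^*:S(B)\to S(A)$ to $f^*$. Since $\mathcal L'$ is an s-functor,

$$1^*X\stackrel{s}{=}X,\qquad f^*g^*Z\stackrel{s}{=}(gf)^*Z.\tag{4}$$

## 5. Indiscernibility and Univalence

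Fix a signature $\mathcal L$ of positive height, a structure $M\equiv(A,X)$, and a sort $K:\mathcal L_\bot$. Adjoin to $A$ one new element of sort $K$:

$$A^+(J):\equiv A(J)+(J=K).$$

Let $\iota:A\to A^+$ be the inclusion, and let $\star:\equiv\mathsf{inr}(\mathsf{refl}_K)$ be the new element. By the universal properties of coproducts and identity types [10, Section 2.15], for every $B$ we have an equivalence

$$(A^+\to B)\xrightarrow{\ \sim\ }(A\to B)\times B(K),\qquad h\mapsto(h\iota,\ h(\star)).\tag{5}$$

For $a:A(K)$, let $r_a:A^+\to A$ be the map defined by $r_a\iota\equiv1_A$ and $r_a(\star)\equiv a$. Put

$$\partial_aM:\equiv r_a^*X:S(A^+),$$

and let $\epsilon_a:\iota^*\partial_aM=X$ be the strict identification given by (4).

**Definition 5.1 (Indiscernibility).** For $a,b:A(K)$, put

$$(a\asymp b):\equiv\sum_{p:\partial_aM=\partial_bM}\big(\epsilon_a^{-1}\cdot\mathsf{ap}_{\iota^*}(p)\cdot\epsilon_b=\mathsf{refl}_X\big).$$

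The map $\mathsf{idtoiso}:(a=b)\to(a\asymp b)$ sends $\mathsf{refl}_a$ to $\mathsf{refl}_{\partial_aM}$, with second component given by the groupoid laws.

**Definition 5.2 (Univalence).** The structure $(A,X)$ is **univalent at $K$** if $\mathsf{idtoiso}$ is an equivalence for all $a,b:A(K)$. It is **univalent** if this holds at every $K$ and, recursively, $X$ is univalent. At height $0$ there is no condition.

**Definition 5.3 (Profile).** The **profile** of $a:A(K)$ is

$$d(a):\equiv(\partial_aM,\epsilon_a):\mathsf{fib}_{\iota^*}(X).$$

Moving $\epsilon_a$ to the other side of the equation in Definition 5.1 and applying (F4) gives

$$(a\asymp b)\simeq\big(d(a)=d(b)\big).\tag{6}$$

**Lemma 5.4.** Let $f:A\to B$ and $Y:S(B)$, and suppose that $X=f^*Y$. If $(A,X)$ is univalent at $K$, then $fa=fb$ implies $a=b$ for all $a,b:A(K)$.

*Proof.* By path induction, take $X\equiv f^*Y$. For $g:A\to B$, let

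$$E_g:\equiv\sum_{h:A^+\to B}(h\iota=g)$$

be the type of extensions of $g$ to $A^+$. Each $a:A(K)$ gives an extension $e(a):\equiv(fr_a,\mathsf{refl}):E_f$. By (5) and (F2), evaluation at $\star$ is an equivalence $E_f\simeq B(K)$, and it sends $e(a)$ to $fa$. Hence $fa=fb$ implies $e(a)=e(b)$.

Now define maps $\Phi_g:E_g\to\mathsf{fib}_{\iota^*}(g^*Y)$, for all $g$ at once, by path induction:

$$\Phi_{h\iota}(h,\mathsf{refl}):\equiv(h^*Y,\bar u),\qquad\text{where } u:\iota^*h^*Y\stackrel{s}{=}(h\iota)^*Y \text{ is given by (4).}$$

The points $\Phi_f(e(a))$ and $d(a)$ both have strict second components. Their first components are $(fr_a)^*Y$ and $r_a^*f^*Y$, which are strictly equal by (4). So the two points are equal by (S), and likewise for $b$. Therefore

$$d(a)=\Phi_f(e(a))=\Phi_f(e(b))=d(b).$$

By (6) and univalence at $K$, we get $a=b$. ∎

## 6. Equivalence of Structures and the Higher SIP

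For $f:A\to B$, put

$$\mathsf{Split}(f):\equiv\prod_K\prod_{y:B(K)}\mathsf{fib}_f(y),\qquad \mathsf{isEquiv}(f):\equiv\prod_K\prod_{y:B(K)}\mathsf{isContr}(\mathsf{fib}_f(y)).$$

**Definition 6.1 (Split-surjective equivalence).** The fibrant type $M\twoheadrightarrow N$ is $\mathbf 1$ at height $0$. At positive height,

$$\big((A,X)\twoheadrightarrow(B,Y)\big):\equiv\sum_{f:A\to B}\mathsf{Split}(f)\times(X\twoheadrightarrow f^*Y).$$

The map $\mathsf{idtosse}:(M=N)\to(M\twoheadrightarrow N)$ is defined by the same recursion. It sends $\mathsf{refl}_{(A,X)}$ to $1_A$ with its evident splitting, together with the image under $\mathsf{idtosse}$ of the strict identification $X=1^*X$.

**Theorem 6.2 (Higher SIP, split-surjective case).** Let $\mathcal L:\mathsf{Sig}(n)$, and let $M$ be a univalent $\mathcal L$-structure. Then $\sum_{N:\mathsf{Str}(\mathcal L)}(M\twoheadrightarrow N)$ is contractible. Consequently,

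$$\mathsf{idtosse}:(M=N)\to(M\twoheadrightarrow N)$$

is an equivalence for every $\mathcal L$-structure $N$.

*Proof.* The second assertion follows from the first by (F3). We prove the first by induction on $n$, the case $n\equiv0$ being trivial. Let $M\equiv(A,X)$.

We claim that if $f:A\to B$ and $Y:S(B)$ satisfy $X=f^*Y$, then

$$\mathsf{Split}(f)\simeq\mathsf{isEquiv}(f).\tag{7}$$

A splitting provides a section $s$ of $f$. Then $f(s(fa))=fa$ for every $a$, so $s(fa)=a$ by Lemma 5.4, and $f$ is an equivalence by (F1). Conversely, if $f$ is an equivalence, then both sides of (7) are products of contractible types. Thus both sides are contractible as soon as either is inhabited, which proves the claim.

Now let $B$ range over $\mathcal L_\bot\to\mathcal U$, $f$ over $A\to B$, and $Y$ over $S(B)$. We have

$$
\begin{aligned}
\sum_N(M\twoheadrightarrow N)
&\simeq\sum_{B,f,Y}\mathsf{Split}(f)\times(X\twoheadrightarrow f^*Y)&&\text{by definition}\\
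&\simeq\sum_{B,f,Y}\mathsf{Split}(f)\times(X=f^*Y)&&\text{by induction, as $X$ is univalent}\\
&\simeq\sum_{B,f,Y}\mathsf{isEquiv}(f)\times(X=f^*Y)&&\text{by (7)}\\
&\simeq\sum_{Y:S(A)}(X=1^*Y).
\end{aligned}
$$

The last step uses (F2): by the univalence axiom and function extensionality, $\sum_{B,f}\mathsf{isEquiv}(f)$ is equivalent to $\sum_B(A=B)$, so it contracts to $(A,1_A)$. Since $1^*Y\stackrel{s}{=}Y$, the final type is contractible by (F2). ∎

For general equivalences, the splittings are only required up to indiscernibility. These indiscernibilities are taken in the codomain and its derived structures, rather than in their pullbacks. The recursion therefore carries a morphism of signatures.

**Definition 6.3 (Equivalence).** Let $\alpha:\mathcal L\to\mathcal M$, $M:\mathsf{Str}(\mathcal L)$, and $N:\mathsf{Str}(\mathcal M)$. The fibrant type $M\simeq_\alpha N$ is $\mathbf 1$ at height $0$. For $M\equiv(A,X)$ and $N\equiv(B,Y)$ it is

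$$\sum_{f:A\to B\circ\alpha_\bot}\Big(\prod_K\ \prod_{y:B(\alpha_\bot K)}\ \sum_{x:A(K)}(fx\asymp y)\Big)\times\big(X\simeq_{\alpha'_B\circ\mathcal L'_f}Y\big),$$

where $\asymp$ is computed in $N$. We write $M\simeq N$ when $\alpha$ is the identity.

**Lemma 6.4.** There is a map $c:(M\twoheadrightarrow\alpha^*N)\to(M\simeq_\alpha N)$, and it is an equivalence when $N$ is univalent.

*Proof.* At height $0$, take the identity. At positive height, keep $f$ and apply the map $\mathsf{idtoiso}$ of $N$ to each identification $fx=y$ in the splitting. On the remaining factor, use

$$f^*(\alpha'_B)^*Y\stackrel{s}{=}(\alpha'_B\circ\mathcal L'_f)^*Y$$

and apply $c$ recursively. If $N$ is univalent, the first operation is an equivalence by definition. So is the second, by induction, because $Y$ is univalent. ∎

Taking $\alpha$ to be the identity and using $1^*N\stackrel{s}{=}N$, put $\mathsf{idtoeqv}:\equiv c\circ\mathsf{idtosse}$.

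**Theorem 6.5 (Higher SIP).** Let $\mathcal L:\mathsf{Sig}(n)$, and let $M$ and $N$ be univalent $\mathcal L$-structures. Then

$$\mathsf{idtoeqv}:(M=N)\to(M\simeq N)$$

is an equivalence.

*Proof.* Its two factors are equivalences, by Theorem 6.2 and Lemma 6.4. ∎

**Remark 6.6.** These are the full statements of [2, Theorems 7.6 and 7.10]. There, an element of $M\twoheadrightarrow N$ or $M\simeq N$ lists first the maps at all ranks and then the splittings at all ranks. Definitions 6.1 and 6.3 list the same data rank by rank.

The precise construction of the canonical maps is also immaterial. By (F3), Theorem 6.2 applies to every family of maps $(M=N)\to(M\twoheadrightarrow N)$ indexed by $N$. For univalent $M$, any family $t:(M=N)\to(M\simeq N)$ is homotopic, by path induction, to $c\circ t_0$, where $t_0(\mathsf{refl}):\equiv c^{-1}(t(\mathsf{refl}))$. So Theorem 6.5 applies to $t$ as well.

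## 7. An Example: Splitness Is Necessary

The proof of the Higher SIP is now complete. This section shows that its use of a section in (7) cannot be avoided.

Propositionally truncating the fibers in $\mathsf{Split}(f)$, at every rank, gives the *surjective weak equivalences*. For univalent categories, these also come from identifications [1]. The general question is raised in [2, Section 10], and [3, Section 1.5] reports neither a proof nor a counterexample for weak equivalences.

**Proposition 7.1.** There are a signature of height $3$ and univalent structures $M$ and $N$ such that $M=N$ is empty, but there is a surjective weak equivalence from $M$ to $N$.

*Proof.* Let $G$ be the type of two-element sets in some universe, and take $\mathcal U$ large enough to contain $G$. The type $G$ is pointed and connected, but not contractible. Its identity types $(x=y)\simeq(x\simeq y)$ are sets.

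*The signature.* Put $P(A):\equiv A\times(G\to A)$, which is strictly functorial in $A$. Define $\mathcal L$ by

$$\mathcal L_\bot:\equiv\mathbf 1,\qquad(\mathcal L'_A)_\bot:\equiv P(A),\qquad\big((\mathcal L'_A)'_R\big)_\bot:\equiv\sum_{i:P(A)}R(i)\times R(i),$$

with maps acting componentwise. Let $\mathsf{Rel}:\equiv\sum_{T:\mathcal U}(T\times T\to\mathcal U)$. Up to currying, $S(A)$ is $P(A)\to\mathsf{Rel}$, and $f^*$ is precomposition with $P(f)$.

We regard a set as an element of $\mathsf{Rel}$ by equipping it with its identity relation. That relation is proposition-valued and preserved by every bijection, so this does not change the identity types between sets.

*The upper two ranks.* Every family of sets $X:P(A)\to\mathsf{Rel}$ is a univalent $\mathcal L'_A$-structure. At the top rank, the sorts are propositions and the indiscernibility types are contractible.

For $u,v:X(i)$, the type $u\asymp v$ is a proposition, because all the derived structures in its definition are families of propositions. Evaluating an indiscernibility at the sort $(i,\iota u,\star)$ identifies the type $u=u$ with the type $u=v$, and hence gives $u=v$. So $\mathsf{idtoiso}$ is a map between logically equivalent propositions.

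*The bottom rank.* Suppose also that $X(a,\gamma)$ is empty whenever $\gamma$ is constant. We claim that in $(A,X)$,

$$(a\asymp b)\simeq\prod_{\gamma:G\to A}\big(X(a,\gamma)\simeq X(b,\gamma)\big).\tag{8}$$

Since $G$ is connected and $A^+\simeq A+\mathbf 1$, we have $(G\to A^+)\simeq(G\to A)+\mathbf 1$. Hence

$$P(A^+)\simeq P(A)+(G\to A)+A^+,$$

where the summands consist of the pairs $(\iota x,\iota\gamma)$, $(\star,\iota\gamma)$, and $(z,\mathsf{const}_\star)$ respectively.

The map $\iota^*$ is restriction to the first summand. Its fiber over $X$ is therefore equivalent to the type of $\mathsf{Rel}$-valued families on the other two. The profile $d(a)$ is $X(a,-)$ on the second summand. On the third it is $z\mapsto X(r_az,\mathsf{const}_a)$, a family of empty sets. The identity type between two families of empty sets is contractible, so (8) follows from (6).

*The structures.* Let $f:\mathbf 1\to G$ pick out the base point, and put

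$$Y(x,\gamma):\equiv x\times\lVert\gamma=1_G\rVert,\qquad N:\equiv(G,Y),\qquad M:\equiv(\mathbf 1,f^*Y).$$

Since $G$ is not contractible, $Y(x,\gamma)$ is empty for constant $\gamma$. In particular, $f^*Y$ is empty everywhere, and (8) applies to both structures.

In $M$, both $a\asymp b$ and $a=b$ are contractible, so $M$ is univalent.

For a proposition $Q$, every map $x\times Q\to y\times Q$ lies over $Q$, so $(x\times Q\simeq y\times Q)\simeq(Q\to(x\simeq y))$. Thus in $N$, (8) becomes

$$(x\asymp y)\simeq\Big(\big(\textstyle\sum_\gamma\lVert\gamma=1_G\rVert\big)\to(x=y)\Big)\simeq(x=y).$$

The last equivalence holds because the domain is connected and the codomain is a set. Hence $\sum_y(x\asymp y)$ is contractible, and $N$ is univalent by (F3).

Finally, $f$ is surjective because $G$ is connected. Together with the identity of $f^*Y$, it forms a surjective weak equivalence from $M$ to $N$. But an identification $M=N$ would make $G$ contractible. ∎

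## 8. Conclusion

Reading indiscernibilities as identifications of profiles reduces the Higher SIP to two observations. In a structure pulled back along $f$, the profile of $a$ depends only on $fa$. If that structure is univalent, then a section of $f$ is an inverse, and the univalence axiom contracts the remaining data. The coherence verified by hand in [2] is supplied by the action of the single function $\Phi_f$ on identifications.

Two matters are left for further work:

* The signature of Section 7 has a sort that depends on a $G$-indexed family of elements. It does not decide whether splitness can be dropped for finite FOLDS-signatures.
* The proofs given here have not been checked in a proof assistant.
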